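\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,microtype}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\W}[1]{\textsf{W[#1]}}
\newcommand{\Id}[1]{\textsc{#1-Identification}}
\newcommand{\Con}[1]{\textsc{#1-Contraction}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\hull}{\mathsf{hull}}

\title{Identification and Contraction to Interval Graphs\\ Are Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
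\maketitle

\begin{abstract}
For a graph class $\Hcal$, the \Id{$\Hcal$} problem asks whether a graph can be turned into a member of $\Hcal$ by merging two vertices at most $k$ times. Golovach, Morelle and Paulusma classified this problem, parameterized by $k$, for ten classes of chordal graphs, except that they left open whether it is \FPT\ for interval graphs and for chordal graphs. We settle both cases. The problem is \FPT\ for interval graphs. For chordal graphs it is \W{2}-hard and, assuming the Exponential Time Hypothesis, cannot be solved in $f(k)\cdot n^{o(k)}$ time. Our algorithm also works if only adjacent vertices may be merged. Hence contraction to interval graphs is \FPT\ as well, which answers a question asked by Heggernes, van~'t~Hof, L\'ev\^eque, Lokshtanov and Paul in 2011.
\end{abstract}

\section{Introduction}\label{sec:intro}

To \emph{identify} two vertices of a graph is to merge them into one vertex that inherits all their other neighbors. For adjacent vertices, this is an edge contraction. Given an $n$-vertex graph $G$ and an integer $k$, the \Id{$\Hcal$} problem asks whether $k$ identifications suffice to reach the class $\Hcal$, and \Con{$\Hcal$} asks the same for contractions. We always take $k$ as the parameter.

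\Id{$\Hcal$} is \FPT\ if $\Hcal$ is minor-closed; see~\cite{GMP26,MST25}. Golovach, Morelle and Paulusma~\cite{GMP26} studied it for subclasses of chordal graphs. They gave polynomial kernels for stars, trees and forests, and \FPT\ algorithms for complete, cluster and split graphs. For interval graphs and chordal graphs they excluded polynomial kernels, unless $\textsf{co-NP}\subseteq\textsf{NP/poly}$, but their only upper bound in terms of $k$ was exhaustive search in $n^{2k+\Ocal(1)}$ time. They asked whether these two cases are \FPT.

For contractions, paths and trees~\cite{HHLLP14} and complete graphs~\cite{CG13} give \FPT\ problems. In contrast, \Con{Split} is \W{1}-hard~\cite{ALSZ19} and \Con{Chordal} is \W{2}-hard~\cite{CG13,LMS13}. Heggernes et al.~\cite{HHLLP14} asked in 2011 whether \Con{Interval} is \FPT. To our knowledge this has remained open, although vertex deletion~\cite{CM15}, edge deletion~\cite{Cao16} and edge addition~\cite{VHPT09} to interval graphs are all \FPT. We therefore address the following question:

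\smallskip
\noindent
{\it Is it fixed-parameter tractable to obtain an interval graph, or a chordal graph, by merging vertices?}

\medskip
\noindent
{\bf Our Results.}
Our main result is that \Id{Interval} and \Con{Interval} can both be solved deterministically in $f(k)\cdot n^{\Ocal(1)}$ time, for a computable function $f$ (Theorem~\ref{thm:main}). This is a classification result: the function $f$ that we obtain is not elementary.

We also prove that \Id{Chordal} is \W{2}-hard, even if the input is one vertex deletion away from being chordal (Theorem~\ref{thm:chordal}). The reduction shows that, under the Exponential Time Hypothesis (ETH), the exponent of exhaustive search is optimal up to a constant factor. It also rules out \FPT\ approximation within any computable ratio, unless $\FPT=\W{1}$. The two theorems complete the classification of~\cite{GMP26}; see Table~\ref{tab}.

\begin{table}[t]
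\centering
\begin{tabular}{|c|c|c|}
\hline
$\Hcal$ & \Id{$\Hcal$} & \Con{$\Hcal$}\\
\hline
trees & \FPT~\cite{GMP26} & \FPT~\cite{HHLLP14}\\
\hline
complete graphs & \FPT~\cite{GMP26} & \FPT~\cite{CG13}\\
\hline
split graphs & \FPT~\cite{GMP26} & \W{1}-hard~\cite{ALSZ19}\\
\hline
interval graphs & \FPT\ {\bf (Theorem~\ref{thm:main})} & \FPT\ {\bf (Theorem~\ref{thm:main})}\\
\hline
chordal graphs & \W{2}-hard {\bf (Theorem~\ref{thm:chordal})} & \W{2}-hard~\cite{CG13,LMS13}\\
\hline
\end{tabular}
\caption{New and known results for the parameter $k$.}\label{tab}
\end{table}

\medskip
\noindent
{\bf Methods.}
As in the algorithms of~\cite{GMP26} for complete and split graphs, we first find a set $S$ of at most $2k$ vertices whose deletion gives a graph in the target class. We then view the intervals of $G-S$ as points in the plane. If these points contain no large grid, we use first-order model checking on structures of bounded twin-width~\cite{BKTW22}. Otherwise, we find a vertex of the grid whose deletion does not change the answer.

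The second case takes most of the work. We mark vertices in a bounded number of rounds. The number of marked vertices is unbounded, but their endpoints form few runs on the line, so most of the grid stays unmarked. We then show that the unmarked vertices used by a solution can be exchanged for marked ones. During this process we simply delete the exchanged vertices, and at the end we prove that all of them can be put back.

Several ideas come from earlier work. The irrelevant vertex technique is due to Robertson and Seymour~\cite{RS95}, and Marx~\cite{Marx10} used it for chordal deletion. The dichotomy between grids and small width for point sets is due to Guillemot and Marx~\cite{GM14}; see~\cite{BCKKLT22} for other win-win arguments based on twin-width. Our light sets imitate the small sides of a tangle~\cite{RS91}, and we compare interval models by Gallai's forcing argument~\cite{Gallai67}. Our hardness proof follows the idea of the reductions for \Con{Chordal}~\cite{CG13,LMS13} (see also~\cite{GJLST20}), in which one vertex must acquire a chord in many $4$-cycles.

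\medskip
\noindent
{\bf Paper Organization.}
Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:chordal} contains the lower bounds for chordal graphs, and Section~\ref{sec:interval} the algorithm for interval graphs. Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[p]=\{1,\ldots,p\}$. A \emph{range} is a set of consecutive integers. A vertex outside a set $P$ is \emph{complete} (\emph{anticomplete}) to $P$ if it is adjacent to all (none) of its vertices. The set $P$ is a \emph{module} if every other vertex is complete or anticomplete to it. A vertex set is \emph{connected} if it induces a connected graph.

Let $\Wcal$ be a partition of $V(G)$ into non-empty \emph{bags}. The \emph{quotient} $G/\Wcal$ has the bags as vertices, and two bags are adjacent if an edge of $G$ joins them. A bag of size one is \emph{trivial}, and we do not distinguish it from its vertex. Vertices in non-trivial bags are \emph{touched}. The \emph{cost} of $\Wcal$ is $\sum_{W\in\Wcal}(|W|-1)$. The graphs obtainable by at most $k$ identifications are the quotients by partitions of cost at most $k$. For contractions, the bags must in addition be connected. A partition of cost at most $k$ has at most $k$ non-trivial bags and touches at most $2k$ vertices.

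A \emph{model} $J$ of an interval graph assigns a real interval $J(v)=[\ell_J(v),r_J(v)]$ to each vertex $v$, so that distinct vertices are adjacent exactly when their intervals intersect. We write $u<_Jv$ if $r_J(u)<\ell_J(v)$. The \emph{relative position} of $u$ and $v$ in $J$ says whether $u<_Jv$, or $v<_Ju$, or neither. The intervals of a connected set $C$ have an interval as their union. Hence a vertex anticomplete to $C$ lies on the same side of all vertices of $C$, and interval graphs are closed under contractions. We use these facts without further mention.

\begin{proposition}[\cite{LB62}]\label{prop:LB}
A graph is an interval graph if and only if it is chordal and has no \emph{asteroidal triple}, that is, three pairwise non-adjacent vertices any two of which are joined by a path avoiding the closed neighborhood of the third.
\end{proposition}

\begin{proposition}[\cite{Fishburn70}]\label{prop:Fishburn}
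A finite strict partial order $\prec$ equals $<_J$ for some assignment $J$ of intervals if and only if there are no four elements among which $a\prec b$ and $a'\prec b'$ are the only relations.
\end{proposition}

\begin{proposition}[\cite{Gallai67}]\label{prop:Gallai}
If the edges of a complete graph on at least two vertices are colored with three colors, and each color forms a connected spanning subgraph, then some triangle has all three colors.
\end{proposition}

\begin{proposition}[\cite{CM15}]\label{prop:CM}
In $10^h\cdot n^{\Ocal(1)}$ time, one can find at most $h$ vertices whose deletion gives an interval graph, or report that there is no such set.
\end{proposition}

\begin{proposition}[\cite{GM14}]\label{prop:GM}
In $2^{\Ocal(q^2\log q)}\cdot n$ time, one can decide whether a permutation of length $n$ contains a given permutation of length $q$ as a pattern.
\end{proposition}

Consider a structure with a linearly ordered domain and unary and binary relations. Its \emph{matrix} records in entry $(p,p')$ which relations hold for $(p,p')$ and for $(p',p)$, with unary relations recorded on the diagonal. A \emph{$q$-division} cuts the rows and the columns into $q$ non-empty ranges each, which gives $q^2$ \emph{zones}. It is a \emph{$q$-mixed minor} if no zone has all its rows equal or all its columns equal. The next statement combines the grid theorem for twin-width with the model checking algorithm from the same paper.

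\begin{proposition}[\cite{BKTW22}]\label{prop:tww}
Given a first-order sentence $\varphi$, an integer $q$ and an $n$-element ordered structure whose matrix has no $q$-mixed minor, one can decide whether $\varphi$ holds in $g(q,|\varphi|)\cdot n^{\Ocal(1)}$ time, where $g$ is computable.
\end{proposition}

\section{Identification to Chordal Graphs}\label{sec:chordal}

We begin with the lower bounds. \textsc{Dominating Set}, parameterized by the solution size $k$, is \W{2}-hard and has no $f(k)\cdot n^{o(k)}$-time algorithm under ETH (see~\cite{Cygan15}). Moreover, unless $\FPT=\W{1}$, no \FPT\ algorithm distinguishes domination number at most $k$ from domination number more than $g(k)$, for any computable $g$ with $g(k)\geq k$~\cite{KLM19}. We transfer all three statements.

\begin{theorem}\label{thm:chordal}
\Id{Chordal} is \W{2}-hard parameterized by $k$, and under ETH it cannot be solved in $f(k)\cdot n^{o(k)}$ time for any computable $f$. Unless $\FPT=\W{1}$, no \FPT\ algorithm distinguishes graphs that need at most $k$ identifications from graphs that need more than $g(k)$, for any computable $g$ with $g(k)\geq k$. All this holds for graphs that become chordal after deleting one vertex.
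\end{theorem}

\begin{proof}
Let $G_0$ be a graph with $n_0$ vertices and domination number $\gamma$. We build a graph $G$.
\begin{itemize}
\item For each $v\in V(G_0)$, create cliques $A_v$, $B_v$ and $C_v$ with $2n_0+1$ vertices each.
\item Make $C=\bigcup_vC_v$ a clique.
\item For each $v$, add all edges between $B_v$ and $A_v\cup\bigcup_{u\in N_{G_0}[v]}C_u$.
\item Add a vertex $x$ that is complete to $C\cup\bigcup_vA_v$.
\end{itemize}
Listing the sets $A_v$, then the sets $B_v$, and then $C$ gives a perfect elimination ordering of $G-x$. So $G-x$ is chordal. It suffices to show that the minimum cost of a partition of $V(G)$ with a chordal quotient is exactly $\gamma$.

For each $u$ in a minimum dominating set, identify $x$ with one vertex of $C_u$. The resulting vertex is universal, and the other vertices induce a subgraph of $G-x$. Hence the quotient is chordal.

Conversely, let $\Wcal$ have cost $k\leq n_0$ and a chordal quotient, and let $W$ be the bag of $x$. For each $v$ there are untouched vertices $a_v\in A_v$, $b_v\in B_v$ and $c_v\in C_v$. The cycle $W,a_v,b_v,c_v$ has a chord, and $a_vc_v$ is not an edge. So $W$ meets $A_v\cup B_v\cup\bigcup_{u\in N_{G_0}[v]}C_u$. It follows that the vertices $u$ for which $W$ meets $A_u\cup B_u\cup C_u$ dominate $G_0$. There are at most $|W|-1\leq k$ of them, so $\gamma\leq k$.
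\end{proof}

\section{Identification and Contraction to Interval Graphs}\label{sec:interval}

We treat the two problems together. Fix an instance $(G,k)$ with $k\geq1$. A \emph{solution} for a graph is a partition of cost at most $k$ whose quotient is an interval graph. In the contraction version, its bags must also be connected.

Deleting the touched vertices of a solution leaves an interval graph. So, by Proposition~\ref{prop:CM}, we either reject or find a set $S$ with $|S|\leq2k$ such that $G-S$ is an interval graph. Let $V=V(G)\setminus S$. We assume that $V\neq\emptyset$, as otherwise we use brute force.

We compute a model $I$ of $G-S$ whose endpoints are the distinct integers $1,\ldots,2|V|$, called \emph{positions}, and we write $I(v)=[\ell(v),r(v)]$. We require the following property.
\begin{itemize}
\item[(N)] If two left endpoints, or two right endpoints, have no endpoint of the other kind between them, then the two intervals are nested.
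\end{itemize}
To obtain (N), note that a maximal run of endpoints of one kind can be permuted freely. Sort each run by decreasing index of the run containing the opposite endpoint. Break ties by a fixed order of $V$ in runs of left endpoints, and by the reverse order in runs of right endpoints.

For a set $Z$ of positions, $V[Z]$ is the set of vertices with an endpoint in $Z$. If $Z$ is a range, then a vertex $v\in V$ is \emph{inside} $Z$ if $\ell(v),r(v)\in Z$. It \emph{meets} $Z$ if $I(v)\cap Z\neq\emptyset$, and it \emph{spans} $Z$ if $\ell(v)<\min Z$ and $r(v)>\max Z$.

A \emph{$t$-grid} consists of ranges $L_1<\dots<L_t<R_1<\dots<R_t$ and a set $\Gamma$ of $t^2$ vertices that contains, for all $a,b\in[t]$, one vertex $v$ with $\ell(v)\in L_a$ and $r(v)\in R_b$. Note that $\Gamma$ is a clique.

\subsection{Instances without a Large Grid}

\begin{lemma}\label{lem:winwin}
Given $t$, we can either solve the instance or find a $t$-grid in $g(k,t)\cdot n^{\Ocal(1)}$ time, where $g$ is computable.
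\end{lemma}

\begin{proof}
The points $(\ell(v),r(v))$ define a permutation $\pi$. Let $q=(t+1)^2$, and fix a permutation $\sigma$ of length $q$ whose matrix has a $(t+1)$-division with a point in every zone. We test whether $\pi$ contains $\sigma$ by Proposition~\ref{prop:GM}.

If it does, we find an occurrence by self-reduction. This gives ranges $L_1<\dots<L_{t+1}$ and $R_0<\dots<R_t$ with a point in every $L_a\times R_b$. The point in $L_{t+1}\times R_0$ shows that $L_t<R_1$, so we have a $t$-grid.

Assume that $\pi$ avoids $\sigma$. Consider the structure on the positions with their order, the relation $\{(\ell(v),r(v))\mid v\in V\}$ and, for each $x\in S$, the set of left endpoints of the neighbors of $x$ in $V$. Suppose that its matrix has a $2q$-mixed minor. Either the first $q$ row ranges precede the last $q$ column ranges, or the first $q$ column ranges precede the last $q$ row ranges. This gives $q\times q$ zones strictly on one side of the diagonal. None of them is constant, so each contains an entry indexed by the two endpoints of a vertex. Then $\pi$ contains every permutation of length $q$, a contradiction. By Proposition~\ref{prop:tww}, it remains to express the existence of a solution by a first-order sentence whose length is bounded by a computable function of $k$.

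We represent the vertices of $V$ by their left endpoints and build $G[S]$ into the sentence. Adjacency in $G$ is then definable. We quantify over the at most $2k$ touched vertices in $V$, and take a disjunction over all partitions of these vertices and $S$ that have cost at most $k$. Such a partition has at most $4k$ bags, and their connectivity is a Boolean combination of adjacencies. The vertices of the quotient $H$ are these bags and the remaining vertices of $V$. So adjacency in $H$ and quantification over $V(H)$ are expressible.

Reachability within a definable set $U\subseteq V$ is expressible too. Indeed, vertices $u,v\in U$ with $\ell(u)<\ell(v)$ lie in one component of $G[U]$ if and only if, for every position $p$ with $\ell(u)\leq p<\ell(v)$, some $y\in U$ has $\ell(y)\leq p<r(y)$. A path in $H$ consists of at most $4k$ of the above bags and at most $4k+1$ paths in $G-S$. Hence reachability within a definable subset of $V(H)$ is expressible, and so is the existence of an asteroidal triple. Finally, $H$ is not chordal if and only if some vertex $v$ has non-adjacent neighbors $a$ and $b$ that are joined by a path avoiding $N_H[v]\setminus\{a,b\}$. Proposition~\ref{prop:LB} now gives the sentence.
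\end{proof}

\subsection{Marking Vertices}

Set
\[
\kappa=4k+1,\qquad c=8\kappa+6,\qquad \lambda=6(16k+1),\qquad \nu=(2k+1)^2\lambda .
\]
From now on we are given a $t$-grid with vertex set $\Gamma$. The number $t\geq4c$ depends only on $k$ and is fixed in Lemma~\ref{lem:marking}.

For $Y\subseteq V$, let $\partial(Y)$ be the number of pairs of consecutive positions of which exactly one is an endpoint of a vertex of $Y$. Then $\partial(V\setminus Y)=\partial(Y)$, $\partial(Y\cup Y')\leq\partial(Y)+\partial(Y')$ and $\partial(\{v\})\leq4$. We call $Y$ \emph{light} if $|Y\cap\Gamma|<t^2/2$.

\begin{lemma}\label{lem:light}
If $\partial(Y)<t$, then $|\Gamma\cap Y|\leq\partial(Y)^2$ if $Y$ is light, and $|\Gamma\setminus Y|\leq\partial(Y)^2$ otherwise.
\end{lemma}

\begin{proof}
Color each position according to whether its vertex is in $Y$. At most $\partial(Y)<t$ ranges of the grid have both colors, so some $L_a$ and some $R_b$ are monochromatic. Any monochromatic $L_a$ and $R_b$ contain the two endpoints of one vertex. Hence all monochromatic ranges have the same color. A vertex of $\Gamma$ of the other color has both endpoints in two-colored ranges, and there are at most $\partial(Y)^2$ such vertices. So the smaller of $|\Gamma\cap Y|$ and $|\Gamma\setminus Y|$ is at most $\partial(Y)^2$.
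\end{proof}

In particular, a set $Y$ with $\partial(Y)\leq c$ that is not light contains at least $15t^2/16$ vertices of $\Gamma$.

Arrange $0,1,\ldots,2|V|$ on a cycle, where $0$ is a dummy element that is not an endpoint. An arc $A$ of this cycle is \emph{thin} if $V[A]$ is light and $\partial(V[A])\leq c$. Let $\cl(p)$ be the union of the sets $V[A]$ over all thin arcs $A$ containing $p$. It is the union of just two of these sets, namely those whose arcs reach furthest from $p$ in the two directions.

We define sets $Q_0\subseteq Q_1\subseteq\dots\subseteq Q_\nu\subseteq V$, starting with $Q_0=\cl(0)$. Suppose that $Q_j$ is defined. A \emph{$j$-cell} is a maximal range of positions containing no endpoint of a vertex of $Q_j$. A position $p$ of a $j$-cell $Z$ is \emph{narrow} in $Z$ if $p\in I(v)$ for at most $\kappa+1$ vertices $v\in V[Z]$. The \emph{$j$-type} of a tuple of distinct vertices of $V\setminus Q_j$ records the neighbors of each vertex in $S$, the $j$-cell of each endpoint, and the relative order of all endpoints. A \emph{$j$-copy} of a vertex is a vertex of the same $j$-type. All $j$-copies of a vertex have the same neighbors in $S\cup Q_j$, and the same relative position in $I$ to each vertex of $Q_j$.

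We obtain $Q_{j+1}$ by adding the following vertices to $Q_j$, whenever they exist.
\begin{itemize}
\item[(M1)] For each $j$-cell $Z$, the sets $\cl(\min Z)$ and $\cl(\max Z)$.
\item[(M2)] For each $j$-cell $Z$, the sets $\cl(p)$ for the first and the last narrow position $p$ in $Z$.
\item[(M3)] For each $j$-type of a tuple of at most four vertices, one tuple of this type.
\item[(M4)] For each $j$-type of a single vertex, the vertices of this type with the smallest and the largest left endpoint, and with the smallest and the largest right endpoint.
\item[(M5)] For each $j$-cell $Z$, each $S'\subseteq S$ and each $s\in[2k]$, one non-empty connected set $C$ of at most $s$ vertices inside $Z$ with $S'\subseteq N_G(C)$, chosen to maximize $\min_{v\in C}\ell(v)$.
\end{itemize}

\begin{lemma}\label{lem:marking}
There is a number $t\geq4c$, computable from $k$, such that $\Gamma\not\subseteq Q_\nu$ for every $t$-grid. The set $Q_\nu$ can be found in $g(k)\cdot n^{\Ocal(1)}$ time, where $g$ is computable.
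\end{lemma}

\begin{proof}
We show by induction that $Q_j$ is a union of light sets whose values of $\partial$ sum to at most $d_j$, where $d_j$ depends only on $k$ and $j$. We can take $d_0=2c$. There are at most $d_j+1$ $j$-cells, so (M1) and (M2) add at most $8(d_j+1)$ sets $V[A]$ with $A$ thin. Rules (M3)--(M5) add at most $e_j$ vertices, where $e_j$ is computable from $k$ and $d_j$. So we can take $d_{j+1}=d_j+8c(d_j+1)+4e_j$. Put $t=4d_\nu$. Applying Lemma~\ref{lem:light} to each set of the union gives $|\Gamma\cap Q_\nu|\leq d_\nu^2<t^2$.

The sets $\cl(p)$ and rules (M1)--(M4) take polynomial time. For (M5), we try every threshold $p$, every tree on $s$ nodes and every map from $S'$ to its nodes. We then have to assign to each node a vertex $v$ inside $Z$ with $\ell(v)\geq p$ that is adjacent to all vertices of $S'$ mapped to this node, so that adjacent nodes receive equal or adjacent vertices. Dynamic programming over the tree does this in polynomial time.
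\end{proof}

The vertices added by (M4) have no endpoint in any later cell. This gives the following observation, which we use whenever we pick a copy with an extreme endpoint.

\begin{observation}\label{obs:extreme}
Let $v\in V\setminus Q_j$, let $Z$ be an $h$-cell with $h>j$, and let $e\in\{\ell,r\}$. If $e(v)\leq\max Z$, then the $j$-copy $v'$ of $v$ minimizing $e$ has $e(v')<\min Z$. If $e(v)\geq\min Z$, then the $j$-copy $v'$ of $v$ maximizing $e$ has $e(v')>\max Z$. In both cases $v'\in Q_{j+1}\setminus Q_j$.
\end{observation}

\begin{lemma}\label{lem:narrow}
For $j<\nu$, a narrow position of a $j$-cell belongs to no $(j+1)$-cell.
\end{lemma}

\begin{proof}
Let $p$ be narrow in $Z$, and let $p_1$ and $p_2$ be the first and the last narrow position in $Z$. Let $A_1=\{p_1,\ldots,p\}$ and $A_2=\{p,\ldots,p_2\}$. An interval with exactly one endpoint in $A_i$ contains $p$ or $p_i$, so there are at most $2\kappa+2$ of them. Hence $\partial(V[A_i])\leq4\kappa+6\leq c$. The interval of every vertex of $V[A_1]\cap V[A_2]$ contains $p$, so this intersection has at most $\kappa+1$ vertices. By Lemma~\ref{lem:light}, some $V[A_i]$ is light. Then $A_i$ is thin, and $V[A_i]\subseteq\cl(p_i)\subseteq Q_{j+1}$.
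\end{proof}

\subsection{Comparing Two Interval Models}

The untouched vertices of $V$ appear both in $I$ and in a model of the quotient. We show that they can be assumed to have the same order in both, apart from a few sets that the marking handles well.

\begin{lemma}\label{lem:rigid}
Let $X\subseteq V$ with $|X|\leq\kappa$, and let $F=G[V\setminus X]$. Let $H$ be an interval graph that contains $F$ as an induced subgraph and has at most $3k$ other vertices. Then there are a model $J$ of $H$, a connected module $M$ of $F$ and a family $\mathcal P$ of at most $6k$ subsets of $M$ such that:
\begin{itemize}
\item[(a)] $V\setminus(Q_0\cup X)\subseteq M$, and $I(v)\subseteq\bigcup_{y\in M}I(y)$ for all $v\in V\setminus Q_0$;
\item[(b)] two vertices of $M$ have the same relative position in $I$ and $J$, unless both lie in one set of $\mathcal P$;
\item[(c)] if $P\in\mathcal P$ intersects $Q_j$ and $j<\nu$, then $P\subseteq Q_{j+1}$.
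\end{itemize}
\end{lemma}

\begin{proof}
For a set $P\subseteq V(F)$ that is not a clique, let
\[
\hull(P)=\Big[\min_{v\in P}\ell(v),\ \max_{v\in P}r(v)\Big]
\quad\text{and}\quad
\core(P)=\Big[\min_{v\in P}r(v),\ \max_{v\in P}\ell(v)\Big].
\]
We also view these intervals as ranges. We call $P$ a \emph{pocket} if it is a module of $F$ and no vertex of $F$ anticomplete to $P$ meets $\hull(P)$.

\begin{claim}\label{cl:pocket}
Let $P$ be a pocket, let $Y=V[\core(P)]$, and let $Y'$ be the set of vertices of $V$ inside $\hull(P)$. Then $Y\setminus X\subseteq P$, $\partial(Y)\leq c$ and $\partial(Y')\leq c$.
\end{claim}

\begin{cproof}
A vertex of $F-P$ spans the core or does not meet the hull. Hence $Y\setminus X\subseteq P$. It also follows that the part of the hull to the left of the core contains no right endpoint of a vertex of $F$, and the part to the right contains no left endpoint of such a vertex.

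Remove the endpoints of the vertices of $X$ from the core and these two parts. At most $2\kappa+3$ ranges remain. In a range within the core, all positions belong to vertices of $Y\cap Y'$. Any other range consists of endpoints of one kind, and by (N) the opposite endpoints are monotone along it. So the positions in it that belong to vertices of $Y$ are consecutive, and the same holds for $Y'$. All endpoints of vertices of $(Y\cup Y')\setminus X$ lie in the hull. Thus the endpoints of either set form at most $2\kappa+3$ ranges and $2\kappa$ further positions, which gives the bound $8\kappa+6$.
\end{cproof}

We first define $M$. Call a pocket $P$ \emph{heavy} if $V[\core(P)]$ is not light. Let $P_0$ be an inclusion-minimal heavy pocket, or let $P_0=V(F)$ if there is none. In both cases $|P_0\cap\Gamma|\geq15t^2/16-\kappa>t^2/2$. Let $M_0$ be the vertex set of the component of $F[P_0]$ that contains the clique $P_0\cap\Gamma$. It is a module of $F$.

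Suppose that $M_0$ is a clique. A vertex of $F$ whose right endpoint lies between two left endpoints of $M_0$ would be adjacent to one of the two vertices and not to the other, which is impossible. By (N), $M_0$ is then a union of at most $\kappa+1$ chains of nested intervals. Each chain has fewer than $2t$ vertices in $\Gamma$, and $2t(\kappa+1)\leq t^2/2$, a contradiction. So $M_0$ is not a clique. Being connected, it is a pocket.

Let $M$ be the set of vertices of $F$ inside $\hull(M_0)$. The vertices of $M\setminus M_0$ are complete to $M_0$. All vertices of $F$ complete to $M_0$ span its core, so they are pairwise adjacent. Hence $M$ is a connected module of $F$, and all its non-adjacent pairs lie in $M_0$. The arc complementary to $\hull(M_0)$ contains $0$. It is thin, by Claim~\ref{cl:pocket} and because $|M_0\cap\Gamma|>t^2/2$. So every vertex of $V\setminus Q_0$ is inside $\hull(M_0)$, which proves (a).

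Take any model $J$ of $H$. Call a non-adjacent pair in $M_0$ \emph{reversed} if $I$ and $J$ order it differently, and \emph{preserved} otherwise. If $u$ and $y$ are adjacent and both are non-adjacent to $v$, then they lie on the same side of $v$ in every model. Therefore,
\begin{equation}\label{eq:rainbow}
\text{no triple in $M_0$ consists of an edge, a reversed pair and a preserved pair.}
\end{equation}
Mirroring $J$ exchanges reversed and preserved pairs. As $M_0$ is connected, Proposition~\ref{prop:Gallai} lets us assume that the graph $R$ on $M_0$ formed by the reversed pairs is disconnected.

Let $P$ be the vertex set of a component of $R$ with at least two vertices. By~\eqref{eq:rainbow}, $P$ is a module of $F[M_0]$, and hence of $F$. Let $y\in V(F)$ be anticomplete to $P$. We claim that, in each of $I$ and $J$, it lies on one side of all of $P$. If $y\notin M_0$, this holds because $y$ is anticomplete to the connected set $M_0$. If $y\in M_0$, then all pairs $yv$ with $v\in P$ are preserved. So $y$ does not lie between the vertices of a reversed pair in $P$, and the claim follows as $P$ is connected in $R$.

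Thus $P$ is a pocket. It is a proper subset of $P_0$, so it is not heavy, and $\core(P)$ is thin by Claim~\ref{cl:pocket}. Every vertex of $P$ has a non-neighbor in $P$, so $P\subseteq V[\core(P)]$. If $P$ has vertices both in and outside $Q_j$, then $\core(P)$ contains the first or the last position of a $j$-cell, and (M1) gives $P\subseteq Q_{j+1}$. Hence every such component $P$ satisfies (c).

Two such components are disjoint modules that are not cliques. As $F$ has no induced $4$-cycle, no edge joins them. So their hulls, taken with respect to $J$, are disjoint. Let $\mathcal P$ consist of the components whose $J$-hull contains an endpoint of a vertex of $H-V(F)$. Then $|\mathcal P|\leq6k$. For any other such component $P$, each interval of $H-P$ contains the $J$-core of $P$ or is disjoint from its $J$-hull. We replace the intervals of $P$ by a scaled copy of their intervals in $I$, placed within the $J$-core. This gives a model of $H$ with no reversed pair in $P$, and it changes the relative position of no pair that is not contained in $P$. Doing this for all these components yields (b).
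\end{proof}

\subsection{Finding an Irrelevant Vertex}

Let $D\subseteq V$, let $\Wcal$ be a solution for $G-D$, and let $i\leq\nu$. The touched vertices outside $S\cup Q_i$ are called \emph{far}, and we denote their set by $T$. If $|D\cup T|\leq2k+1$, then $(D,\Wcal)$ is a \emph{partial solution of level $i$}. It is \emph{admissible} if $i+\lambda\leq\nu$ and $D\cup T$ is disjoint from $Q_{i+\lambda}$.

The next two lemmas concern an admissible partial solution and share the following notation. Let $H=(G-D)/\Wcal$. A bag is \emph{special} if it is non-trivial or contained in $S$, so there are at most $3k$ special bags. Let $X$ consist of $D$ and the touched vertices in $V$, and let $F=G[V\setminus X]$. Then $|X|\leq\kappa$, and $F$ is obtained from $H$ by deleting the special bags. Take $J$, $M$ and $\mathcal P$ from Lemma~\ref{lem:rigid}.

Call an index $h$ with $i\leq h<i+\lambda$ \emph{bad} if $Q_{h+1}\setminus Q_h$ intersects a set of $\mathcal P$, or if two endpoints of far vertices lie in the same $h$-cell but in different $(h+1)$-cells. By (c), the first happens for at most $12k$ indices. The second happens for at most $4k$ indices, because $|T|\leq2k$. So there are six consecutive indices $j,\ldots,j+5$ in this range that are not bad.

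Put $Y_h=Q_{j+h}$ for $0\leq h\leq6$. \emph{Until the end of the proof of Lemma~\ref{lem:extend}, we shift indices: $h$-cells, $h$-types and $h$-copies refer to $Y_h$.} The vertices of $Y_6\setminus Y_0$ are called \emph{guides}. As $X\subseteq Q_i\cup D\cup T$, all guides lie in $F$. By (a) they lie in $M$, and by the choice of $j$ they lie in no set of $\mathcal P$. A vertex of $F$ is \emph{remote} if it is anticomplete to $M$. We obtain the following properties.
\begin{itemize}
\item[(P1)] A guide and a non-remote vertex of $F$ have the same relative position in $I$ and $J$.
\item[(P2)] No remote vertex meets a cell, and every far vertex has a neighbor in $M$.
\item[(P3)] Endpoints of far vertices that lie in the same $0$-cell lie in the same $6$-cell.
\end{itemize}
For $h\leq5$, the extreme $h$-copies from Observation~\ref{obs:extreme} are guides. The \emph{fixed part} of a special bag $W$ is $W\setminus T$. It lies in $S\cup Y_0$. So if it is adjacent to a vertex outside $Y_h$, then it is adjacent to all $h$-copies of that vertex.

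We first show how to get rid of far vertices, at the price of deleting them.

\begin{lemma}\label{lem:exchange}
Let $(D,\Wcal)$ be an admissible partial solution of level $i$ with $T\neq\emptyset$. Then there is a partial solution $(D',\Wcal')$ of level $i+\lambda$ whose set $T'$ of far vertices satisfies $|T'|<|T|$ and $D'\cup T'\subseteq D\cup T$.
\end{lemma}

\begin{proof}
It suffices to move some far vertices, at least one, to $D$ and to give a solution for the remaining graph whose newly touched vertices lie in $Y_6$.

Let $p$ be the smallest endpoint of a far vertex, and let $Z_h$ be the $h$-cell containing $p$. Then $Z_0\supseteq\dots\supseteq Z_6$. By (P3), every far vertex $v$ is of one of three kinds:
\begin{itemize}
\item \emph{short}, if it is inside $Z_6$;
\item \emph{long}, if $\ell(v)\in Z_6$ and $r(v)>\max Z_0$;
\item \emph{late}, if $\ell(v)>\max Z_0$.
\end{itemize}
In particular, a vertex $y\in V$ with $r(y)<\min Z_6$ has no far neighbor.

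In three of the four cases below we use the following operation. Let $W$ be a special bag, let $\emptyset\neq C\subseteq W\cap T$, and let $C'\subseteq V(F)\cap Y_6$ be a non-empty set of at most $|C|$ neighbors of $W$ in $H$. To \emph{exchange $C$ for $C'$}, we move $C$ to $D$ and replace $W$ and the trivial bags of $C'$ by $W'=(W\setminus C)\cup C'$. This does not increase the cost. Let $H'$ be the new quotient, and let $H^+$ be the interval graph obtained from $H$ by contracting the edges between $W$ and $C'$. Then $H'$ is $H^+$ minus a set of edges at $W'$. We have $H'=H^+$ if every neighbor of $C$ in $G-D$ lies in $W'$ or in a bag adjacent to $W'$.

\medskip
\noindent
{\bf Case 1.} \emph{There is no short vertex.}

Let $W$ be a bag that contains a long vertex, and let $C$ be its set of long vertices. For $v\in C$, let $v'$ be the $3$-copy of $v$ with the largest right endpoint, and let $C'=\{v'\mid v\in C\}$. Then $\ell(v')\in Z_3$ and $r(v')\geq r(v)>\max Z_0$, so $C\cup C'$ is a clique. We exchange $C$ for $C'$.

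\begin{claim}\label{cl:dom}
Let $v\in C$. If $x\in S\cup Y_0\cup T$ is adjacent to a $0$-copy of $v$, then $x$ is adjacent to $v'$.
\end{claim}

\begin{cproof}
For $x\in S\cup Y_0$ this holds because $v'$ is a $0$-copy of $v$. Let $x\in T$. As $x$ is not short, $r(x)>\ell(v')$. By assumption, $\ell(x)$ lies in the $0$-cell of $r(v)$ or to the left of it. In the first case, (P3) puts $\ell(x)$ in the $6$-cell of $r(v)$, and $r(v')$ is to the right of that cell. So $\ell(x)<r(v')$ in both cases.
\end{cproof}

As $v$ is a $0$-copy of itself, $W'$ is connected if $W$ is, and no adjacency to a special bag is lost. So $H'$ is $H^+$ minus the edges between $W'$ and some set $U\subseteq V(F)$. We may assume that $U\neq\emptyset$.

Choose $z\in C'$ with $\ell_J(z)$ minimum. Every $y\in U$ is adjacent to some $v\in C$ but not to $v'$. Hence $\ell(v)<r(y)<\ell(v')$, and so $r(y)\in Z_3$. As $y$ is not adjacent to $z$, we get $y<_Iz$, and $y<_Jz$ by (P1) and (P2). We will show that no neighbor $x$ of $W'$ in $H'$ satisfies $x<_Jz$. Then we obtain a model of $H'$ from $J$ by giving $W'$ the interval
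\[
\Big(J(W)\cup\bigcup_{v'\in C'}J(v')\Big)\cap[\ell_J(z),\infty).
\]

Fix $y\in U$, and let $y^-$ be its $2$-copy with the smallest right endpoint. Then $r(y^-)\in Z_2$ and $r(y^-)<\min Z_3$. So $y^-$ has no far neighbor. Like $y$, it is not adjacent to the fixed part of $W$. Since $y^-<_Jz$ by (P1) and $z$ is adjacent to $W$, it follows that $y^-<_JW$. Let $z^-$ be the $1$-copy of $z$ with the smallest left endpoint. Then $\ell(z^-)\in Z_1$, $\ell(z^-)<\min Z_2$ and $r(z^-)>\max Z_0$. So $z^-$ is adjacent to $z$ and $y^-$. Hence $\ell_J(z^-)<\ell_J(W)$, and therefore
\begin{equation}\label{eq:left}
\text{no neighbor $x$ of $W$ in $H$ satisfies $x<_Jz^-$.}
\end{equation}

Suppose that $x$ is a neighbor of $W'$ in $H'$ with $x<_Jz$. By the choice of $z$, it is not adjacent to $C'$, so it is adjacent to $W\setminus C$. By~\eqref{eq:left} we do not have $x<_Jz^-$. Nor do we have $z^-<_Jx$, because $z^-$ is adjacent to $z$. So $x$ is adjacent to $z^-$ but not to $z$. By Claim~\ref{cl:dom}, $x$ is not a special bag. Thus $x$ is a non-remote vertex of $F$, and (P1) gives $\ell(z^-)<r(x)<\ell(z)$. In particular $r(x)\in Z_1$. So $x$ has no late neighbor and must be adjacent to the fixed part of $W$. The $0$-copy $x^-$ of $x$ with the smallest right endpoint is then a neighbor of $W$ with $r(x^-)<\min Z_1$. By (P1), $x^-<_Jz^-$, which contradicts~\eqref{eq:left}. This settles Case~1.

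\medskip
From now on there is a short vertex, and we fix one. For $h\leq5$, let $a_h$ be its $h$-copy with the smallest right endpoint, and $b_h$ its $h$-copy with the largest left endpoint. Both are guides inside $Z_h$. The interval of $a_h$ lies to the left of $Z_{h+1}$, and that of $b_h$ to the right. Call a special bag \emph{covering} if its fixed part has a neighbor in $G$ that is inside $Z_1$.

\begin{claim}\label{cl:cover}
A covering bag is adjacent to every vertex of $F$ that meets $Z_2$.
\end{claim}

\begin{cproof}
Let the fixed part of $W$ have a neighbor $v$ inside $Z_1$, and let $v^-$ be the $0$-copy of $v$ with the smallest right endpoint. Then $v^-$ is adjacent to $W$ and $v^-<_Ia_1$, so $v^-<_Ja_1$. Let $y\in V(F)$ meet $Z_2$. If $y<_JW$, then $r_J(y)<r_J(v^-)$, so $y<_Ja_1$. By (P1) and (P2) we get $y<_Ia_1$, which is impossible as $a_1$ lies to the left of $Z_2$. The symmetric argument with $b_1$ excludes $W<_Jy$.
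\end{cproof}

\noindent
{\bf Case 2.} \emph{All short vertices lie in covering bags.}

Let $W$ be a bag with a short vertex, and let $C$ be a component of the graph induced by its short vertices. Let $C'$ be the set chosen by (M5) for $Z_3$, $S'=N_G(C)\cap S$ and $s=|C|$. It consists of guides inside $Z_3$. Since $C$ was a candidate and $C'\subseteq Y_4$, all intervals of $C'$ lie to the right of $Z_4$. By Claim~\ref{cl:cover}, every vertex of $C'$ is adjacent to every covering bag. We exchange $C$ for $C'$.

Consider a neighbor $y$ of $C$ in $G-D$. It is not late. If $y\in S$, then $y$ is adjacent to $C'$ by the choice of $S'$. If $y\in Y_0$ or $y$ is long, then $I(y)$ contains the intervals of $C'$. These cases include all neighbors of $C$ in $W$, so $W'$ is connected if $W$ is. If $y$ is short, then it lies in another covering bag, which is adjacent to $C'$.

Finally, let $y\in V(F)\setminus Y_0$ be neither in $C'$ nor adjacent to it. Then $r(y)\in Z_3$. The $2$-copy of $y$ with the smallest right endpoint ends in $Z_2$ and to the left of $Z_3$. It is adjacent to $W$ by Claim~\ref{cl:cover}, and it has no far neighbor. So it is adjacent to the fixed part of $W$, and the same holds for $y$. Thus $H'=H^+$.

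\medskip
\noindent
{\bf Case 3.} \emph{A short vertex $v$ lies in a non-covering bag $W$, and some $z\in V(F)\cap Y_6$ spans $Z_5$.}

We have $I(v)\subseteq I(z)$, and we exchange $\{v\}$ for $\{z\}$. Every neighbor of $v$ in $V$ is equal or adjacent to $z$. A neighbor of $v$ in $S$ lies in a covering bag. This bag is not $W$, and it is adjacent to $z$ by Claim~\ref{cl:cover}. Hence $H'=H^+$, and $W'$ is connected if $W$ is.

\medskip
\noindent
{\bf Case 4.} \emph{A short vertex $v$ lies in a non-covering bag, and no vertex of $V(F)\cap Y_6$ spans $Z_5$.}

We first note that
\begin{equation}\label{eq:inside}
\text{for $h\leq4$, every $y\in V(F)\cup T$ that meets $Z_{h+1}$ is inside $Z_h$.}
\end{equation}
Indeed, suppose that $r(y)>\max Z_h$; the case $\ell(y)<\min Z_h$ is symmetric. If $y\in Y_h$, then $y$ is a vertex of $F$ that spans $Z_h$. Otherwise, the $h$-copy of $y$ with the smallest left endpoint spans $Z_{h+1}$. Both contradict the assumption of this case.

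By~\eqref{eq:inside}, there is no long vertex. So $a=a_3$ and $b=b_3$ have no far neighbor, and a special bag adjacent to $a$ or $b$ is covering. Conversely, covering bags are adjacent to both by Claim~\ref{cl:cover}. Call a special bag $W$ \emph{inner} if $a<_JW<_Jb$. Then inner bags are not covering, and a special bag adjacent to an inner bag is inner or covering.

The bag of $v$ is inner. To see this, take a neighbor $y\in M$ of $v$, which exists by (P2). By~\eqref{eq:inside} it is inside $Z_4$, so $a<_Jy<_Jb$. The bag of $v$ is adjacent to $y$ and to neither of $a$ and $b$.

Let $W$ be any inner bag. As $M$ is connected and contains $a$ and $b$, the intervals of $M$ in $J$ cover $J(W)$. So $W$ has a neighbor in $F$, and it has no remote neighbor. A neighbor $y\in V(F)$ of $W$ satisfies neither $y<_Ja$ nor $b<_Jy$. By (P1) it meets $Z_3$, and by~\eqref{eq:inside} it is inside $Z_2$. Hence $y$ is adjacent neither to the fixed part of $W$ nor to a late vertex. We conclude that $W$ contains a short vertex, and that the set $W^\circ$ of its vertices that are not short has no neighbor in $F$.

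Move the short vertices of all inner bags to $D$, and merge $a$ and all sets $W^\circ$ into one bag. As $|W^\circ|\leq|W|-1$, the cost does not increase. Outside the new bag, the sets $W^\circ$ are adjacent only to covering bags, which are neighbors of $a$. So the new quotient is $H$ with the inner bags deleted, which is an interval graph. Finally, the short vertices of an inner bag $W$ have no neighbor in its fixed part and no late neighbor. So if $W$ is connected, then $W^\circ=\emptyset$. In the contraction version the new bag is therefore $\{a\}$.
\end{proof}

Once no far vertex is left, the deleted vertices can be restored for free.

\begin{lemma}\label{lem:extend}
Let $(D,\Wcal)$ be an admissible partial solution with $T=\emptyset$. Then adding the vertices of $D$ to $\Wcal$ as trivial bags gives a solution for $G$.
\end{lemma}

\begin{proof}
Let $H^*$ be the resulting quotient of $G$. Call the special bags and the vertices of $V(F)\cap Y_2$ \emph{old}. The other vertices of $H^*$ are those of $V\setminus Y_2$, and we call them \emph{new}. Every special bag equals its fixed part. So the old neighbors of a new vertex depend only on its $2$-type.

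\begin{claim}\label{cl:side}
Let $z,z'\in Y_3\setminus Y_2$ have the same $2$-type. Then each old vertex has the same relative position in $J$ to $z$ as to $z'$.
\end{claim}

\begin{cproof}
For a remote vertex this holds because $M$ is connected, and for any other old vertex of $F$ it follows from (P1). Let $W$ be a special bag. It is adjacent to both of $z$ and $z'$ or to neither. So, by symmetry, we only have to exclude $z<_JW<_Jz'$.

Suppose that this holds. Then $z<_Iz'$. As $z$ and $z'$ have the same $2$-type, they are both inside one $2$-cell $Z_2$. Let $Z_1\supseteq Z_2$ be the $1$-cell containing it. No vertex $y\in V[Z_1]$ is adjacent to $W$. Indeed, if $r(y)\in Z_1$, then the $0$-copy $y^-$ of $y$ with the smallest right endpoint satisfies $y^-<_Iz$. So $y^-<_Jz<_JW$, and neither $y^-$ nor $y$ is adjacent to $W$. If $\ell(y)\in Z_1$, we argue symmetrically with $z'$.

As $W$ lies between $z$ and $z'$ in $J$, these two vertices are in different components of the subgraph of $F$ induced by $V[Z_1]\setminus X$. Let $p$ be the largest endpoint, in $I$, of the component of $z$. Then $r(z)\leq p<\ell(z')$, so $p\in Z_2$. Only one interval of $V[Z_1]\setminus X$ contains $p$. Hence $p$ is narrow in $Z_1$, which contradicts Lemma~\ref{lem:narrow}.
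\end{cproof}

We define a relation $\prec$ on $V(H^*)$. On old vertices it is $<_J$, and on new vertices it is $<_I$. To compare an old vertex with a new vertex $v$, we replace $v$ by a $2$-copy in $Y_3\setminus Y_2$ and use $<_J$. Such a copy exists by (M3), and by Claim~\ref{cl:side} the choice does not matter. Two distinct vertices are adjacent in $H^*$ if and only if they are incomparable under $\prec$.

Take at most four vertices of $H^*$. By (M3), we can replace the new ones among them by a tuple in $Y_3\setminus Y_2$ of the same $2$-type. By (P1) and Claim~\ref{cl:side}, this maps the restriction of $\prec$ to these vertices isomorphically to a restriction of $<_J$. Hence $\prec$ is a strict partial order that satisfies the condition of Proposition~\ref{prop:Fishburn}, and $H^*$ is an interval graph.
\end{proof}

\begin{lemma}\label{lem:irrelevant}
Let $u\in V\setminus Q_\nu$. Then $G$ has a solution if and only if $G-u$ has one.
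\end{lemma}

\begin{proof}
Let $D\subseteq\{u\}$, and let $\Wcal$ be a solution for $G-D$. We show that $G$ has a solution that does not touch $u$. This proves both implications, as removing the bag $\{u\}$ then gives a solution for $G-u$.

Put $\mu=(2k+1)\lambda$, so that $\nu=(2k+1)\mu$. At most $2k$ vertices are touched. Hence there is $i\in\{0,\mu,\ldots,2k\mu\}$ such that $Q_{i+\mu}\setminus Q_i$ contains no touched vertex. Then $(D,\Wcal)$ is a partial solution of level $i$ with $|T|\leq2k$, and $D\cup T$ is disjoint from $Q_{i+\mu}$.

We apply Lemma~\ref{lem:exchange} until no far vertex is left, which takes at most $2k$ steps. The level stays at most $i+2k\lambda=i+\mu-\lambda$, and $D\cup T$ gains no vertex. So all partial solutions in this sequence are admissible. Applying Lemma~\ref{lem:extend} to the last one gives a solution for $G$ whose touched vertices lie in $S\cup Q_\nu$.
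\end{proof}

\subsection{The FPT Algorithm}

We can now prove our main result.

\begin{theorem}\label{thm:main}
\Id{Interval} and \Con{Interval} can be solved in $f(k)\cdot n^{\Ocal(1)}$ time, where $f$ is a computable function.
\end{theorem}

\begin{proof}
For $k=0$ we test whether $G$ is an interval graph. For $k\geq1$ we compute $t$ as in Lemma~\ref{lem:marking} and repeat the following round. We compute $S$ and $I$, or solve the instance, as at the start of this section. Then we apply Lemma~\ref{lem:winwin}. If it solves the instance, we stop. Otherwise it returns a $t$-grid. By Lemma~\ref{lem:marking}, we find a vertex $u\in\Gamma\setminus Q_\nu$, and we replace $G$ by $G-u$. By Lemma~\ref{lem:irrelevant}, this does not change the answer. There are at most $n$ rounds, and each takes $f(k)\cdot n^{\Ocal(1)}$ time for a computable $f$.
\end{proof}

\section{Future Work}\label{sec:future}

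Theorems~\ref{thm:chordal} and~\ref{thm:main} resolve the two cases left open in~\cite{GMP26}. In our algorithm, both the marking and the model checking make the dependence on $k$ very large. Can \Id{Interval} and \Con{Interval} be solved in $k^{\Ocal(k)}\cdot n^{\Ocal(1)}$ time, as identification to complete, cluster and split graphs can~\cite{GMP26}?

The exchanges in Lemma~\ref{lem:exchange} rely on interval graphs being closed under contractions. Proper interval graphs are not, so our argument does not cover them, and we ask whether identification to this class is \FPT. Circular-arc graphs are closed under contractions and are a natural next target for our approach.

\end{document}
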